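\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{breaklinks=true}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcounter{thm}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{main_theorem}[thm]{Theorem}
\newtheorem{main_corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\HdR}[1]{L^p \mathrm{H}^{#1}_{\mathrm{dR}}}
\newcommand{\HdRbar}[1]{L^p \overline{\mathrm{H}^{#1}_{\mathrm{dR}}}}
\newcommand{\Sstr}{\mathcal S^{2,3}_{\mathrm{straight}}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Critical exponents in rank 2: a direct proof]
{Critical exponents\\ for $L^p$-cohomology in rank 2:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

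\begin{abstract}
Bourdon and R\'emy determined the exponent at which the second $L^p$-cohomology stops vanishing, for ${\rm SL}_3(\R)/{\rm SO}_3(\R)$ and for a family of 5-dimensional solvable Lie groups. We prove both theorems by one short computation with differential forms on $\R^5$. Below the critical exponent, an integral formula gives a primitive of every closed form. Above it, two explicit closed forms have a non-zero pairing. The proof needs neither a spectral sequence nor the cohomology of hyperbolic spaces. It also covers the exponents that the original statements exclude on either side of the critical one.

\vspace*{2mm}
\noindent{2020 Mathematics Subject Classification: } 22E25, 22E41, 53C35, 58A12.

\vspace*{2mm}
\noindent{Keywords and phrases: } $L^p$-cohomology, critical exponent, solvable Lie group, symmetric space, current.
\end{abstract}

\maketitle

\setlength{\parskip}{\smallskipamount}

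\tableofcontents

\setlength{\parskip}{\medskipamount}

\section*{Introduction}

\subsection*{Overview}
For $p \in (1;+\infty)$, the de Rham $L^p$-cohomology $\HdR{*}$ of a Riemannian manifold measures the failure of closed $L^p$ forms to have $L^p$ primitives. For contractible Lie groups it is a quasi-isometry invariant \cite{Pa95}, \cite[Appendix]{BR2}. A value of $p$ at which it passes from zero to non-zero is therefore a numerical invariant, called a {\it critical exponent}. See \cite{G} for background.

In rank 1, such exponents occur in degree 1, where Pansu computed them \cite{P2, P1}. For instance, let $H_\lambda = \R \ltimes \R^2$, with $\lambda \geqslant 1$, be the group defined by the derivation $\mathrm{diag}(1,\lambda)$. Its critical exponent is $1+\lambda$.

In higher rank, the natural degree to consider is the rank itself. For symmetric spaces of non-compact type, the cohomology vanishes in all lower degrees, by a recent theorem of Bader, Bader, Bader and Sauer \cite{BBBS} that answers a question of Gromov. In degree equal to the rank it is non-zero for large $p$, by work of Bourdon and R\'emy \cite{BR2}. In \cite{BR3}, the latter authors found the exact threshold in two situations of rank 2. The purpose of this paper is to give a short, self-contained proof of these two results.

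\subsection*{A family of solvable Lie groups}
Let $\varpi_1, \varpi_2, \varpi_3$ be linear forms on $\R^2$, called {\it weights}. Set $\alpha = \mathrm{diag}(e^{\varpi_1}, e^{\varpi_2}, e^{\varpi_3})$ and $S_\alpha = \R^2 \ltimes_\alpha \R^3$. As in \cite{BR3}, we write $S_\alpha \in \Sstr$ when the weights span $(\R^2)^*$ and lie on an affine line. We then number them, and orient this line, so that the signed distances satisfy $0 \leqslant \varpi_2 - \varpi_3 \leqslant \varpi_1 - \varpi_2$, and we put
$$p_\alpha := 1 + \frac{\varpi_1 - \varpi_3}{\varpi_1 - \varpi_2} \in [2;3].$$
A bar denotes reduced cohomology. Its non-vanishing implies that of the unreduced one.

\begin{main_theorem}\label{thm-A}
Let $S_\alpha \in \Sstr$. Then $\HdR{2}(S_\alpha) = \{0\}$ for $p \in (1;p_\alpha)$, and $\HdRbar{2}(S_\alpha) \neq \{0\}$ for $p \in (p_\alpha;+\infty)$. When $p_\alpha < 3$, the vanishing also holds for $p = p_\alpha$.
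\end{main_theorem}

The theorem of \cite{BR3} is this statement for unreduced cohomology and for $p \notin \{\frac32, p_\alpha, 3\}$. Its rigidity consequence, also from \cite{BR3}, is the following.

\begin{main_corollary}\label{cor-B}
Quasi-isometric groups in $\Sstr$ are isomorphic.
\end{main_corollary}

\subsection*{The symmetric space ${\rm SL}_3(\R)/{\rm SO}_3(\R)$}
The second theorem of \cite{BR3} is the next statement, for unreduced cohomology and for $p \notin \{\frac43, 4\}$.

\begin{main_theorem}\label{thm-C}
Let $S = {\rm SL}_3(\R)/{\rm SO}_3(\R)$. Then $\HdR{2}(S) = \{0\}$ for $p \in (1;2)$, and $\HdRbar{2}(S) \neq \{0\}$ for $p \in (2;+\infty)$.
\end{main_theorem}

\subsection*{About the proofs}
The only earlier proof we know of is that of \cite{BR3}. It passes through a normal subgroup isometric to the real or complex hyperbolic space of real dimension 4. The $L^p$-cohomology of this subgroup is described, norms of classes are estimated by Poincar\'e duality on its boundary, and a spectral sequence transfers the information to the whole group. The complex case relies on a Hausdorffness theorem of Pansu, and large exponents are handled by quoting \cite{BR2}.

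We work on the whole group instead. Both families are instances of one explicit metric on $\R^5$, for which we prove a single statement (Theorem \ref{model-thm}). For non-vanishing, we write down a closed 2-form $\omega$, which is the product of the differentials of two functions, and a closed 3-form $\eta$ with $\int \omega \wedge \eta \neq 0$. The same pair works for all $p$ above the critical exponent. For vanishing, we integrate a closed form along a direction inside the Weyl chamber. This gives a primitive up to an error term. Translating along the two walls of the chamber, and then along a third direction, shows that the error term is zero. The tools are Cartan's formula and H\"older's inequality.

Several ideas come from earlier work, although we reprove what we use. Integrating along a flow and studying the limit current is Pansu's method \cite[Proposition 10]{P1}. The plan of killing two components of this current, and using closedness for the third, is that of \cite[Section 5]{BR3}. The new point is that translations of the whole group do this directly. Detecting a class by a closed form of complementary degree is the easy half of Poincar\'e duality \cite{P1}, and products of classes play a role in \cite{Pa11}. Our form $\omega$ is a global counterpart of the splitting of a differential into two pieces in \cite[Sections 5 and 7]{BR3}. The form $\eta$ is built from Rumin's correction of horizontal forms \cite{Rumin}. It makes explicit, for our groups, the non-vanishing in the dual degree obtained in \cite{BR2}.

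We add two remarks.

\begin{remark}
The proof explains the value of the exponent. In the model \eqref{metric} below, the slice $\{s = x = 0\}$ carries the metric $dt^2 + e^{2t}dy^2 + e^{2ct}dz^2$, so it is bi-Lipschitz to $H_{1/c}$. The critical exponent $1+\frac1c$ of the model in degree 2 is Pansu's exponent for this slice in degree 1.
\end{remark}

\begin{remark}
Our argument does not decide the case $p = p_\alpha = 3$ in Theorem \ref{thm-A}, nor the case $p=2$ in Theorem \ref{thm-C}. The theorems of \cite{BR3} make no claim about these cases either.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{s-currents} fixes the definitions. Section \ref{s-model} introduces the model and reduces the above statements to Theorem \ref{model-thm}. Sections \ref{s-nonvanishing} and \ref{s-vanishing} prove the two halves of that theorem, and are independent of each other.

\section{Currents and $L^p$-cohomology}\label{s-currents}

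This section recalls the little background we need. Throughout, $M$ is $\R^5$ with a Riemannian metric, and $p \in (1;+\infty)$.

\subsection{Currents}
A {\it $k$-current} on $M$ is a $k$-form whose coefficients are distributions. The differential $d$, and the interior product $\iota_v$ by a smooth vector field $v$, are continuous on currents and obey the usual rules of calculus.

Let $v$ be a constant vector field, with flow $\varphi^v_r(m) = m + rv$. For a closed current $T$, the integrated form of Cartan's formula reads
\begin{equation}\label{cartan}
(\varphi^v_R)^* T - T = d \int_0^R (\varphi^v_r)^* \iota_v T \, dr .
\end{equation}
It follows from the smooth case, because convolution with a mollifier commutes with $d$, with $\iota_v$ and with translations. In particular, {\it a closed current $T$ with $\iota_v T = 0$ is invariant under the flow of $v$.}

\subsection{De Rham $L^p$-cohomology}
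Let $L^p\Omega^k$ be the Banach space of measurable $k$-forms whose pointwise norm is in $L^p$ for the Riemannian measure. Its norm is written $\Vert \cdot \Vert_p$. Let $\Omega^{p,k}$ be the space of $\omega \in L^p\Omega^k$ whose differential, as a current, lies in $L^p\Omega^{k+1}$. (By regularization, this is also the completion of the space of smooth forms with $\Vert\omega\Vert_p + \Vert d\omega\Vert_p < +\infty$; see \cite[Theorem 12.5]{GT06}.)

The space $\HdR{k}(M)$ is the quotient of the space of closed forms in $L^p\Omega^k$ by $d\Omega^{p,k-1}$. The reduced space $\HdRbar{k}(M)$ is the quotient by the closure of $d\Omega^{p,k-1}$ in $L^p\Omega^k$. Neither changes when the metric is replaced by a bi-Lipschitz equivalent one. On a Lie group, we may thus use any left-invariant metric.

\section{A model for both families}\label{s-model}

We state the theorem that is proved in the rest of the paper, and we derive the results of the introduction from it.

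\subsection{Notation and statement}
Fix $\varepsilon \in \{0,1\}$ and real numbers $b,c$ with
\begin{equation}\label{bc}
0 \leqslant b \leqslant c \leqslant 1 \leqslant b+c .
\end{equation}
On $\R^5$, with coordinates $(s,t,x,y,z)$, set $\tau := dz - \varepsilon x\, dy$. From now on, $M = M(b,c,\varepsilon)$ denotes $\R^5$ with the metric
\begin{equation}\label{metric}
ds^2 + dt^2 + e^{2s}dx^2 + e^{2t}dy^2 + e^{2(bs+ct)}\tau^2 .
\end{equation}
The frame dual to the coframe $(ds,dt,dx,dy,\tau)$ is $(\partial_s,\partial_t,X,Y,Z)$, where
$$X = \partial_x, \qquad Y = \partial_y + \varepsilon x\, \partial_z, \qquad Z = \partial_z .$$
The field $Z$ commutes with $X$ and $Y$, and $d\tau = -\varepsilon\, dx \wedge dy$.

We give $ds,dt,dx,dy,\tau$ the respective {\it weights} $0,\,0,\,s,\,t,\,bs+ct$, regarded as linear forms on $\R^5$. A {\it monomial} $\theta$ is a wedge product of distinct elements of the coframe, and its weight $\lambda_\theta$ is the sum of theirs. Its pointwise norm is $\vert\theta\vert = e^{-\lambda_\theta}$. The Riemannian measure is $e^h dm$, where $dm$ is the Lebesgue measure and
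$$h := (1+b)s + (1+c)t .$$
A form is in $L^p$ if and only if each of its monomial components $F\theta$ is, and
\begin{equation}\label{norm}
\Vert F\theta \Vert_p^p = \int_{\R^5} \vert F\vert^p \, e^{h - p\lambda_\theta}\, dm .
\end{equation}

\begin{theorem}\label{model-thm}
Let $M = M(b,c,\varepsilon)$ be as above.
\begin{enumerate}
\item If $p > 1+\frac1c$, then $\HdRbar{2}(M) \neq \{0\}$.
\item If $p < 1+\frac1c$, or if $p = 1+\frac1c$ and $b<c$, then $\HdR{2}(M) = \{0\}$.
\end{enumerate}
\end{theorem}

\subsection{The groups $S_\alpha \in \Sstr$}

\begin{proof}[Proof of Theorem \ref{thm-A}]
The law of $S_\alpha$ is $(a,n)(a',n') = (a+a', n+\alpha(a)n')$, for $a, a' \in \R^2$ and $n, n' \in \R^3$. The forms $da_1$, $da_2$ and $e^{-\varpi_i(a)}dn_i$ ($i=1,2,3$) are left-invariant.

Since $\varpi_2$ lies between $\varpi_1$ and $\varpi_3$, we have $\varpi_2 = b\varpi_1 + c\varpi_3$ with $b,c \geqslant 0$ and $b+c=1$. As the weights span $(\R^2)^*$, the forms $\varpi_1,\varpi_3$ are a basis. Moreover
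$$\varpi_1 - \varpi_2 = c(\varpi_1-\varpi_3) \quad\text{and}\quad \varpi_2-\varpi_3 = b(\varpi_1-\varpi_3).$$
Hence $b \leqslant c$, so that \eqref{bc} holds, and $p_\alpha = 1+\frac1c$. Also $b<c$ exactly when $p_\alpha<3$. In the coordinates
$$(s,t,x,y,z) = \bigl(-\varpi_1(a), -\varpi_3(a), n_1, n_3, n_2\bigr),$$
the metric of $M(b,c,0)$ is a left-invariant metric on $S_\alpha$. Theorem \ref{model-thm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-B}]
Two quasi-isometric Lie groups that are diffeomorphic to Euclidean spaces have isomorphic de Rham $L^p$-cohomology, for every $p$ and in every degree \cite{Pa95}, \cite[Appendix]{BR2}. By Theorem \ref{thm-A}, quasi-isometric groups in $\Sstr$ thus have the same $p_\alpha$, hence the same $b$ and $c$. In the above coordinates, the group law depends only on $b$ and $c$.
\end{proof}

\subsection{The symmetric space ${\rm SL}_3(\R)/{\rm SO}_3(\R)$}

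\begin{proof}[Proof of Theorem \ref{thm-C}]
The group of upper triangular matrices in ${\rm SL}_3(\R)$ with positive diagonal acts simply transitively and isometrically on $S$. So $S$ is this group with a left-invariant metric. Write its elements as $g = na$, with
$$n = \begin{pmatrix} 1 & x & z \\ 0 & 1 & y \\ 0 & 0 & 1 \end{pmatrix}, \qquad a = \mathrm{diag}(a_1,a_2,a_3),$$
and set $s = \log(a_2/a_1)$, $t = \log(a_3/a_2)$. The entries of the matrix $g^{-1}dg = a^{-1}da + a^{-1}(n^{-1}dn)a$ are left-invariant forms. The diagonal ones span the same space as $ds$ and $dt$. Those above the diagonal are $e^s dx$, $e^t dy$ and $e^{s+t}(dz - x\,dy)$. Thus $S$ is bi-Lipschitz to $M(1,1,1)$, and Theorem \ref{model-thm} applies with $1+\frac1c = 2$.
\end{proof}

\section{Non-vanishing of the second $L^p$-cohomology}\label{s-nonvanishing}

We prove Theorem \ref{model-thm}(1) by pairing two closed forms. Fix a smooth function $\chi : \R \to [0;1]$, equal to $0$ on $(-\infty;0]$ and to $1$ on $[1;+\infty)$. Functions and forms on $\R^3$, in the variables $x,y,z$, are also regarded as defined on $M$. The letter $C$ denotes constants that do not depend on the point of $M$.

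\subsection{A closed $2$-form}

\begin{lemma}\label{omega-lemma}
Let $f \in C_c^\infty(\R)$ and $g \in C_c^\infty(\R^2)$. The closed form
$$\omega := d\bigl(\chi(s) f(x)\bigr) \wedge d\bigl(\chi(t) g(y,z)\bigr)$$
belongs to $L^p\Omega^2$ for every $p > 1+\frac1c$.
\end{lemma}

\begin{proof}
The form $\omega$ is supported in $E := [0;+\infty)^2 \times \supp f \times \supp g$. Its two factors are
$$\chi'(s) f\, ds + \chi(s) f'\, dx \quad\text{and}\quad \chi'(t) g\, dt + \chi(t)\bigl( (Yg)\, dy + (Zg)\, \tau \bigr).$$
All their coefficients are bounded on $E$, and $\chi'$ is supported in $[0;1]$. On $E$ we have $\vert dx\vert = e^{-s}$, while $\vert dy\vert$ and $\vert\tau\vert$ are at most $e^{-ct}$, because $c \leqslant 1$ and $b \geqslant 0$. Therefore $\vert\omega\vert \leqslant Ce^{-s-ct}$ on $E$, and
$$\Vert\omega\Vert_p^p \leqslant C \int_0^{+\infty} e^{(1+b-p)s}\, ds \int_0^{+\infty} e^{(1+c-pc)t}\, dt .$$
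Both integrals converge, since $p > 1+\frac1c \geqslant 2 \geqslant 1+b$.
\end{proof}

\subsection{A closed $3$-form}

\begin{lemma}\label{eta-lemma}
There exist a compact set $K \subset \R^3$, a non-zero smooth $3$-form $\mu$ on $\R^3$, and a smooth closed $3$-form $\eta$ on $M$, such that:
\begin{enumerate}
\item $\eta$ is supported in $[-1;+\infty)^2 \times K$, and $\eta = \mu$ where $s,t \geqslant 0$;
\item $\eta \in L^q\Omega^3$ for every $q>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-zero $w \in C_c^\infty(\R^3)$, let $K$ be its support, and set $\gamma := \varepsilon w\, dy + (Xw)\, \tau$. The two terms in $dx \wedge dy$ cancel in $d\gamma$, which leaves $d\gamma = \sigma + \sigma'$ with
$$\sigma := (X^2 w)\, dx \wedge \tau, \qquad \sigma' := (YXw - \varepsilon Zw)\, dy \wedge \tau .$$
Set $\mu := d\sigma = -(YX^2w)\, dx \wedge dy \wedge \tau$. The orbits of $X$ and $Y$ are straight lines, so these operators are injective on $C_c^\infty(\R^3)$. Hence $\mu \neq 0$.

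With $\chi_1 := \chi(s+1)$ and $\chi_2 := \chi(t+1)$, define
\begin{align*}
\eta :={}& d\bigl( \chi_1\chi_2\, \sigma + \chi_2\, d\chi_1 \wedge \gamma \bigr) \\
={}& \chi_1\chi_2\, \mu + \chi_1\, d\chi_2 \wedge \sigma - \chi_2\, d\chi_1 \wedge \sigma' + d\chi_2 \wedge d\chi_1 \wedge \gamma .
\end{align*}
This form is closed and satisfies (1). To prove (2), we look at its four terms.
\begin{itemize}
\item The first is a bounded multiple of $dx \wedge dy \wedge \tau$, of weight $h$.
\item The second is a bounded multiple of $dt \wedge dx \wedge \tau$, of weight $h-t$, and it is supported where $-1 \leqslant t \leqslant 0$.
\item The third is a bounded multiple of $ds \wedge dy \wedge \tau$, of weight $h-s$, and it is supported where $-1 \leqslant s \leqslant 0$.
\item The fourth has compact support.
\end{itemize}
Thus $\vert\eta\vert \leqslant Ce^{-h}$, and for $q>1$ we get
$$\Vert\eta\Vert_q^q \leqslant C \int_{[-1;+\infty)^2} e^{(1-q)h}\, ds\, dt < +\infty . \qedhere$$
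\end{proof}

\subsection{The pairing}

\begin{proof}[Proof of Theorem \ref{model-thm}(1)]
Let $p > 1+\frac1c$, and let $\mu, \eta$ be as in Lemma \ref{eta-lemma}. By H\"older's inequality, $\Lambda(\psi) := \int_M \psi \wedge \eta$ is a continuous linear form on $L^p\Omega^2$. It suffices to show that $\Lambda$ vanishes on $d\Omega^{p,1}$, but not on all closed forms.

Let $\beta \in \Omega^{p,1}$ and set $\zeta_R := 1 - \chi(s+t-R)$. The form $\zeta_R\eta$ is smooth and compactly supported, and $\eta$ is closed, so
$$\int_M d\beta \wedge \zeta_R \eta = \int_M \beta \wedge d\zeta_R \wedge \eta .$$
When $R \to +\infty$, we have $\zeta_R \to 1$ and $\vert d\zeta_R\vert \to 0$ pointwise, with uniform bounds. The functions $\vert d\beta\vert \vert\eta\vert$ and $\vert\beta\vert \vert\eta\vert$ are integrable. Dominated convergence gives $\Lambda(d\beta) = 0$.

Now choose non-zero functions $f,g \geqslant 0$ such that $\supp f \times \supp g$ lies in a box of $\R^3$ on which $\mu$ does not vanish. Let $\omega \in L^p\Omega^2$ be the closed form of Lemma \ref{omega-lemma}. On its support we have $\eta = \mu$. Since $\mu$ is a multiple of $dx \wedge dy \wedge dz$, only the $ds \wedge dt$ term of $\omega$ contributes to $\omega \wedge \mu$. Therefore
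$$\Lambda(\omega) = \int_M \chi'(s)\chi'(t) fg\; ds \wedge dt \wedge \mu = \int_{\R^3} fg\, \mu \neq 0 . \qedhere$$
\end{proof}

\section{Vanishing of the second $L^p$-cohomology}\label{s-vanishing}

We prove Theorem \ref{model-thm}(2) by writing down a primitive. All the estimates come from one change of variables.

\subsection{Translations}
Let $v$ be a non-zero constant vector field in the span of $\partial_s$, $\partial_t$ and $Z$. Its flow $\varphi^v_r$ leaves $x$ unchanged, so it preserves the coframe $(ds,dt,dx,dy,\tau)$ and the dual frame. It thus acts on a form by translating the coefficients of the monomials.

\begin{lemma}\label{translation-lemma}
Let $\theta$ be a monomial, suppose that $F\theta$ is in $L^p$, and set $\nu := \frac{h(v)}{p} - \lambda_\theta(v)$.
\begin{enumerate}
\item One has $\Vert (\varphi^v_r)^*(F\theta) \Vert_p = e^{-r\nu} \Vert F\theta \Vert_p$.
\item If $\nu \geqslant 0$, then $F \circ \varphi^v_r \to 0$ as a distribution when $r \to +\infty$.
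\end{enumerate}
\end{lemma}

\begin{proof}
For every measurable $A \subset \R^5$, we have
$$\int_A \vert F \circ \varphi^v_r \vert^p\, e^{h-p\lambda_\theta}\, dm = e^{-pr\nu} \int_{A+rv} \vert F\vert^p\, e^{h-p\lambda_\theta}\, dm .$$
By \eqref{norm}, the case $A = \R^5$ is (1). When $A$ is compact, $A+rv$ leaves every compact set, so the last integral tends to $0$. If $\nu \geqslant 0$, it follows that $F \circ \varphi^v_r \to 0$ in $L^p_{\mathrm{loc}}$, which gives (2).
\end{proof}

\subsection{Construction of a primitive}

\begin{proof}[Proof of Theorem \ref{model-thm}(2)]
Since $b \leqslant c$, the assumption on $p$ implies
\begin{equation}\label{three}
\frac{2+b+c}{p} > b+c, \qquad \frac{1+c}{p} \geqslant c, \qquad \frac{1+b}{p} \geqslant b .
\end{equation}
Indeed, the second inequality is $p \leqslant 1+\frac1c$, and the third follows from $pb \leqslant b + \frac bc \leqslant b+1$. The first reads $p < 1+\frac{2}{b+c}$, and we have $\frac1c \leqslant \frac{2}{b+c}$, with strict inequality if $b<c$.

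Let $\omega \in L^p\Omega^2$ be closed. We look for $\beta \in L^p\Omega^1$ with $d\beta = \omega$.

{\it Step 1. Definition of $\beta$.}
Let $\xi := \partial_s + \partial_t$. Then $h(\xi) = 2+b+c$, and the weights of the coframe take at $\xi$ the values $0,0,1,1,b+c$. The largest of these is $b+c$. By the first inequality in \eqref{three} and Lemma \ref{translation-lemma}(1), there are $C,\delta>0$ such that
\begin{equation}\label{contraction}
\Vert (\varphi^\xi_r)^* \psi \Vert_p \leqslant C e^{-\delta r} \Vert\psi\Vert_p \quad \text{for all } \psi \in L^p\Omega^1 \text{ and } r \geqslant 0 .
\end{equation}
The field $\xi$ has constant length, so $\iota_\xi\omega \in L^p\Omega^1$, and the integral
$$\beta := -\int_0^{+\infty} (\varphi^\xi_r)^* \iota_\xi\omega \, dr$$
converges in $L^p\Omega^1$. Consider the closed current $T := \omega - d\beta$. We must show that $T=0$. By \eqref{cartan}, we have
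$$T = \lim_{R \to +\infty} (\varphi^\xi_R)^*\omega$$
in the sense of currents.

{\it Step 2. The current $T$ is invariant under translations in $s$ and $t$.}
Let $v$ be $\partial_s$ or $\partial_t$. Then $\iota_v\omega \in L^p\Omega^1$, and \eqref{contraction} gives
$$\iota_v T = \lim_{R \to +\infty} (\varphi^\xi_R)^* \iota_v\omega = 0 .$$
By \eqref{cartan}, $T$ is invariant under the flow of $v$.

{\it Step 3. One has $T(X,Z) = T(Y,Z) = 0$.}
Since $X$ and $Z$ commute, we have the equality of distributions
$$T(X,Z) = \omega(X,Z) - X\bigl(\beta(Z)\bigr) + Z\bigl(\beta(X)\bigr).$$
Compose it with the flow $\varphi^v_r$ of $v = \partial_t$, which commutes with $X$ and $Z$. By Step 2, the left side does not change. On the right, $\omega(X,Z)$, $\beta(Z)$ and $\beta(X)$ are the coefficients of $dx \wedge \tau$, $\tau$ and $dx$ in $L^p$ forms. The weights of these monomials take at $v$ the values $c,c,0$, and $h(v) = 1+c$. By the second inequality in \eqref{three} and Lemma \ref{translation-lemma}(2), the translates of the three functions tend to $0$ as distributions when $r \to +\infty$. So do their derivatives along $X$ and $Z$. Hence $T(X,Z)=0$.

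The same argument applies with $Y$ in place of $X$ and with $v = \partial_s$. The weights of $dy \wedge \tau$, $\tau$ and $dy$ take at $v$ the values $b,b,0$, and $h(v) = 1+b$. The third inequality in \eqref{three} gives $T(Y,Z)=0$.

{\it Step 4. Conclusion.}
By Steps 2 and 3, the current $\iota_Z T$ vanishes on $\partial_s$, $\partial_t$, $X$ and $Y$, so it is zero. By \eqref{cartan}, $T$ is invariant under the flow of $Z$, and for every $r$ we have
$$T = (\varphi^Z_r)^*\omega - d\,(\varphi^Z_r)^*\beta .$$
Now $h$ and all the weights vanish at $Z$. Lemma \ref{translation-lemma}(2) therefore applies to every coefficient of $\omega$ and of $\beta$, and the right side tends to $0$ when $r \to +\infty$. Thus $T=0$, that is, $\omega = d\beta$. In particular $\beta \in \Omega^{p,1}$, and the class of $\omega$ in $\HdR{2}(M)$ is zero.
\end{proof}

\end{document}
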